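\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rmu}{\mathrm{u}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Blowing-up Forced Vector Fields:\\ A Sharp Criterion for Stable Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
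\maketitle

\begin{abstract}
\noindent We determine which forcings preserve the stable manifold that a blowup produces at a degenerate equilibrium. Consider $x'=F(x)+G(x)h(\tau)$ in $\R^n$, where $F$ and $G$ have exact orders $\kappa\geq1$ and $\nu\in\mathbb Z$ at a hyperbolic point of the blown-up space. We prove that solutions with the asymptotics of the unforced stable manifold exist if and only if the primitive of $h$ oscillates by $o(T^{\nu/\kappa})$ on $[T,2T]$. They then form a smooth manifold of the unforced dimension. For $\nu>0$ this manifold reaches the singular point at every fixed time, and we estimate its distance from the autonomous manifold. A weighted version of the criterion removes the hyperbolicity assumption. The result covers repeated blowups, almost periodic and ergodic time dependence, and white noise, for which the threshold is $\nu>\kappa/2$. It extends a planar theorem of Arcidiacono and Kuehn for exponentially decaying $h$.
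\end{abstract}

\section{Introduction}\label{sec:intro}

We study the ordinary differential equation
\begin{equation}\label{eq:intro}
\frac{\rmd x}{\rmd\tau}=x'=F(x)+G(x)h(\tau),\qquad x\in\R^n,
\end{equation}
near a non-hyperbolic equilibrium $x=0$ of $F$, and ask which functions $h$ preserve the invariant manifolds of the unforced equation. The solutions of interest decay only algebraically, so the usual theory of exponential dichotomies does not apply directly.

For $h=0$ such manifolds are found by the blowup method \cite{Dum}. Arcidiacono and Kuehn \cite{AK} carried this method over to \eqref{eq:intro}. They take $n=2$ and one directional blowup, assume that $h$ and $h'$ decay exponentially, and divide $G$ by the same vanishing factor as $F$. Their time change depends on the trajectory and leads to an equation with infinite delay. For it they construct a Lipschitz stable manifold which is differentiable at the equilibrium. After blowing down, this manifold does not reach $x=0$ at any fixed time. They leave open its extension to $x=0$ and its relation to the limit equation, and they name repeated blowups, periodic forcing and stochastic forcing as further problems.

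Two other lines of work are close to ours. The first concerns parabolic manifolds and goes back to McGehee \cite{McG}. Baldom\'a, Fontich and Mart\'in construct such manifolds in any dimension for periodic time dependence \cite{BFM1} and for analytic quasi-periodic time dependence with Diophantine frequencies \cite{BFM2}; see \cite{CF} for nilpotent singularities. These are sufficient conditions. The second line gives necessary and sufficient conditions, but for scalar equations with additive forcing and an attracting equilibrium. Appleby and Patterson \cite{AP}, and more generally Appleby and Pal \cite{APal}, characterize the preservation of the decay rate by the size of $\int_\tau^\infty h$. We also mention the construction of solutions with power asymptotics in \cite{KF}, the existence results for quasilinear systems in \cite{ES}, and the compactification of asymptotically autonomous systems in \cite{WXJ}.

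Here we give a necessary and sufficient condition in every dimension and for forcing of every order. If $F$ and $G$ have orders $\kappa$ and $\nu$ in the blowup chart, it reads
\begin{equation}\label{eq:introcond}
\sup_{T\le\tau\le 2T}\Big|\int_T^\tau h(s)\,\rmd s\Big|=o\big(T^{\nu/\kappa}\big),\qquad T\to\infty .
\end{equation}
For equal orders, exponential decay is thus replaced by the requirement that $h$ have mean zero, and this cannot be weakened. The function $h$ need not be bounded and may be white noise. We also allow an additional bounded time-dependent vector field, of which only two time averages have to exist. For $n=1$ and $\nu=-1$, condition \eqref{eq:introcond} is the condition of \cite{AP} for a power nonlinearity. We do not recover the more general scalar nonlinearities of \cite{AP,APal}, nor the analyticity, the invariant tori or the unequal stable and unstable orders treated in \cite{BFM1,BFM2}.

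The proof desingularizes time along one explicit reference orbit, as in the logarithmic time of \cite{KF}, so that no delay arises. We remove $h$ by the flow transformation of Doss and Sussmann \cite{Doss,Sus}. The flow is evaluated at an exponentially weighted average of the forcing, an idea from the theory of random dynamical systems \cite{IS}. The bounded term is removed by an averaging transformation as in \cite[Chapter~V]{Hale}, and the Lyapunov--Perron method completes the construction. These devices are known. Our contribution is to combine them on the scale set by the blowup, where the smallness they require turns out to be necessary as well.

Section~\ref{sec:background} recalls the background, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} contains four lemmas, which are used for the proofs in Section~\ref{sec:proof}. Section~\ref{sec:outlook} lists what remains open.

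\section{Background}\label{sec:background}

\subsection{Blowup Charts}\label{sec:charts}

Let $\cU$ be a neighbourhood of the origin in $\R\times\R^{n-1}$, with coordinates $(u,v)$. A \emph{blowup chart} is a smooth map $\Phi\colon\cU\to\R^n$ with $\Phi(0,v)=0$ that maps $\cU\cap\{u>0\}$ diffeomorphically onto an open set. Smooth always means $C^\infty$. A vector field $G$ has \emph{order} $\nu\in\mathbb Z$ in the chart if $x'=G(x)$ takes the form
\[
(u'/u,\;v')=u^\nu g(u,v)
\]
with $g$ smooth on $\cU$. The order is \emph{exact} if $g(0,0)\neq0$.

Suppose that $\det\rmD\Phi$ is a power of $u$ times a nowhere vanishing smooth function. Then Cramer's rule shows that every smooth $G$ has some order, possibly a negative one. This applies to directional and quasi-homogeneous blowups. It also applies to any finite sequence of planar point blowups, near a point that lies on just one component of the exceptional set.

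For example, take $F=(x^2-2xy,\,y^2-2xy)$, as in \cite{AK}, and the chart $(x,y)=(u,u(1+v))$. Then
\begin{equation}\label{eq:ex}
u'/u=-u(1+2v),\qquad v'=3uv(1+v),
\end{equation}
so $F$ has order $1$. A homogeneous polynomial field $G$ of degree $d$ with $G(1,1)\ne0$ has exact order $d-1$.

\subsection{Time Reparametrization}\label{sec:time}

A field of order $\kappa\ge1$ is usually desingularized by the time $\int u^\kappa\,\rmd\tau$. This time depends on the solution, which is the source of the delay in \cite{AK}. We use instead a \emph{reference orbit}, by which we mean a positive solution of $\eps'=-\eps^{\kappa+1}$. For $\eps(\tau_0)=\eps_0$ we set
\begin{equation}\label{eq:ref}
\eps(\tau)=\big(\eps_0^{-\kappa}+\kappa(\tau-\tau_0)\big)^{-1/\kappa},\qquad
t=\int_{\tau_0}^\tau\eps(s)^\kappa\,\rmd s .
\end{equation}
Then $\eps=\eps_0\rme^{-t}$, and $\tau=\tau(t)$ is the same function for all solutions. A dot denotes $\rmd/\rmd t$.

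\subsection{Irregular Forcing}\label{sec:irregular}

Let $H$ be a primitive of $h$ and let $\psi_s$ be the flow of $G$. The substitution $x=\psi_{H(\tau)}(y)$ turns $x'=X(x,\tau)+G(x)h(\tau)$ into
\[
y'=\big(\rmD\psi_{H(\tau)}(y)\big)^{-1}X\big(\psi_{H(\tau)}(y),\tau\big).
\]
This equation makes sense for every continuous $H$, and we use it to define solutions in that case. For compactly supported fields that are smooth in $x$, the solutions are global and their evolution maps are diffeomorphisms. On compact time intervals they depend continuously on the initial data and on $H$ in the uniform norm. If $H$ is a Brownian path, they are the Stratonovich solutions \cite{Doss,Sus}. Readers interested only in continuous $h$ may ignore this extension.

\section{Setting and Main Result}\label{sec:main}

We consider, for $\tau\geq0$, the more general equation
\begin{equation}\label{eq:main}
x'=F(x)+K(x,\tau)+G(x)h(\tau),\qquad h=H',
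\end{equation}
with $H\colon[0,\infty)\to\R$ continuous. The fields are smooth in $x$, with all $x$-derivatives continuous in $(x,\tau)$. As the problem is local, we assume that they vanish outside a fixed ball. We suppose that in some blowup chart the equation reads
\begin{equation}\label{eq:chart}
(u'/u,\;v')=u^\kappa\big(f(u,v)+k(u,v,\tau)\big)+u^\nu g(u,v)\,h(\tau)
\end{equation}
with integers $\kappa\ge1$ and $\nu$. Here $f$ and $g$ are smooth on $\cU$, while $k$ and each of its derivatives in $(u,v)$ are continuous and bounded on $\cU\times[0,\infty)$. We write $f=(f_1,f_2)\in\R\times\R^{n-1}$, and likewise for $g$ and $k$. Fix $\beta\in[0,1)$ and assume the following.

\begin{enumerate}[label=(A\arabic*)]
\item $f(0,0)=(-1,0)$.
\item No eigenvalue of $B=\rmD_vf_2(0,0)$ has real part $-\beta$.
\item The functions $Z_0(\tau)=\int_0^\tau k(0,0,s)\,\rmd s$ and $Z_1(\tau)=\int_0^\tau \rmD_vk(0,0,s)\,\rmd s$ satisfy $Z_0=o(\tau^{1-\beta/\kappa})$ and $Z_1=o(\tau)$ as $\tau\to\infty$.
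\end{enumerate}

Up to a constant rescaling of time, (A1) says that the desingularized field $(uf_1,f_2)$ has an equilibrium at the origin whose eigenvalue transverse to $\{u=0\}$ is negative. For $\beta=0$, (A2) says that this equilibrium is hyperbolic. For an arbitrary matrix $B$, (A2) holds for all but finitely many $\beta$. Assumption (A3) is void for equation \eqref{eq:intro}.

Let $E^\rms$ and $E^\rmu$ be the spectral subspaces of $B$ for real parts below and above $-\beta$. We denote the projections by $\Pi^\rms,\Pi^\rmu$ and write $v=v^\rms+v^\rmu$. The \emph{stable set} $W^\rms$ consists of the solutions that lie in the chart for large $\tau$ and satisfy
\begin{equation}\label{eq:asym}
(\kappa\tau)^{1/\kappa}u(\tau)=1+o(\tau^{-\beta/\kappa}),\qquad v(\tau)=o(\tau^{-\beta/\kappa}).
\end{equation}
Let $W^\rms(\tau)\subset\R^n$ be the set of their values at time $\tau$. Finally, put $\osc(Z,J)=\sup_{s,s'\in J}|Z(s)-Z(s')|$ and consider the condition
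\begin{equation}\label{eq:H}\tag{H}
\osc(H,[T,2T])=o(T^\mu)\quad\text{as }T\to\infty,\qquad\text{where }\mu=\frac{\nu-\beta}{\kappa}.
\end{equation}
Summation over dyadic intervals gives two simpler forms. For $\mu>0$, \eqref{eq:H} is equivalent to $H(\tau)=o(\tau^\mu)$. For $\mu<0$ it is equivalent to the convergence of $H$ together with $H(\infty)-H(\tau)=o(\tau^\mu)$.

\begin{theorem}[Stable Manifold]\label{thm:main}
Assume \textnormal{(A1)--(A3)}.
\begin{enumerate}[(i)]
\item If \eqref{eq:H} holds, then for every $\tau\ge0$ the set $W^\rms(\tau)$ is a non-empty, injectively immersed smooth submanifold of $\R^n$ of dimension $1+\dim E^\rms$.
\item If \eqref{eq:H} fails and $g(0,0)\neq0$, then $W^\rms$ is empty.
\end{enumerate}
\end{theorem}

To describe the manifold locally, we measure the forcing as it is seen by a solution that starts at distance $u$ at time $\tau$. For a continuous function $Z$ let
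\begin{equation}\label{eq:size}
[Z]_{\nu,\beta}(u,\tau)=\sup_{j\ge0}\;u^\nu\,2^{-j(\nu-\beta)/\kappa}\osc(Z,I_j),\qquad
I_j=\tau+u^{-\kappa}\,[2^j-1,\,2^{j+1}-1],
\end{equation}
and set
\[
m(u,\tau)=u+[H]_{\nu,\beta}(u,\tau)+[Z_0]_{\kappa,\beta}(u,\tau)+[Z_1]_{\kappa,0}(u,\tau).
\]

\begin{theorem}[Local Stable Manifold]\label{thm:local}
Assume \textnormal{(A1)--(A3)} and \eqref{eq:H}. There are $\rho,\delta,C>0$, independent of $H$, with the following property. Let $\cD=\{(u,\tau):u>0,\ \tau\geq0,\ m(u,\tau)<\delta\}$. For $(u_0,\tau_0)\in\cD$ and $v_0^\rms\in E^\rms$ with $|v_0^\rms|<\delta$, there is exactly one $v_0^\rmu=w(u_0,v_0^\rms,\tau_0)\in E^\rmu$ for which the solution through $(u_0,v_0^\rms+v_0^\rmu)$ at time $\tau_0$ stays in the chart and satisfies
\begin{equation}\label{eq:tube}
\big|\big(\log(u/\eps),\,v\big)\big|\le\rho\,(\eps/u_0)^\beta\qquad\text{for all }\tau\ge\tau_0 .
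\end{equation}
Here $\eps$ is the reference orbit with $\eps(\tau_0)=u_0$. Moreover:
\begin{enumerate}[(i)]
\item Such a solution belongs to $W^\rms$, and \eqref{eq:tube} holds with $C(|v_0^\rms|+m(u_0,\tau_0))$ in place of $\rho$.
\item The set $\cD$ is open in $(0,\infty)\times[0,\infty)$. For each $c\ge1$ it contains all points with $c^{-1}\le\tau u^\kappa\le c$ and $u$ small enough. If $\nu>\beta$, it contains all points with $\tau u^\kappa\le c$ and $u$ small enough.
\item The function $w$ is continuous, and it is smooth in $(u,v^\rms)$.
\item A solution on the graph of $w$ lies on the graph at each later time at which $(u,\tau)\in\cD$ and $|v^\rms|<\delta$. Every solution in $W^\rms$ lies on the graph for all large $\tau$.
\item Let $w_0$ be the function obtained for $H=0$. For all $i,l\ge0$ there is a constant $C_{il}$, independent of $H$, with
\[
\big|(u\partial_u)^i\,\rmD_{v^\rms}^l(w-w_0)(u,v^\rms,\tau)\big|\le C_{il}\,[H]_{\nu,\beta}(u,\tau).
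\]
If $K=0$, the graph of $w_0$ is the part in $\{u>0\}$ of the local stable manifold (for $\beta>0$, the strong stable manifold) of the autonomous field $(uf_1,f_2)$.
\end{enumerate}
\end{theorem}

\emph{Remarks:}
\begin{enumerate}[(1)]
\item If $\nu>\beta$, then by (ii) the manifold reaches $x=0$ at every fixed time. If also $K=0$, then (v) and Lemma~\ref{lem:size}(c) show that $w$ extends continuously to $u=0$, where it agrees with $w_0$. This answers the two questions on the blown-down manifold in \cite[Section~3]{AK}.
\item Let $\beta=0$ and $\nu\ge\kappa$. Suppose that $h$, $k(0,0,\cdot)$ and $\rmD_vk(0,0,\cdot)$ are almost periodic with mean zero. Their averages converge uniformly in the starting time, so by Lemma~\ref{lem:size}(c) the set $\cD$ contains a whole strip $(0,u_*)\times[0,\infty)$. No arithmetic condition on the frequencies is needed. A non-zero mean can be moved into $F$.
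\item Under the hypotheses of Theorem~\ref{thm:local}, let $\beta=0$, $\nu\ge\kappa$ and $h$ be bounded. Then $W^\rms$ contains every solution with $(u,v)\to(0,0)$. Indeed, integrating $(u^{-\kappa})'=-\kappa(f_1+k_1+u^{\nu-\kappa}g_1h)$ gives $u^{-\kappa}\sim\kappa\tau$.
\item Unstable manifolds are obtained by reversing time. The behaviour of the forcing as $\tau\to+\infty$ and as $\tau\to-\infty$ may be unrelated.
\end{enumerate}

For exponentially decaying forcing we obtain the following statement, with no restriction on the order of $G$.

\begin{corollary}\label{cor:exp}
Assume \textnormal{(A1)} and \textnormal{(A2)}, let $K=0$, and let $h$ be continuous with $|h(\tau)|\le c_1\rme^{-c_2\tau}$, where $c_1,c_2>0$. Then \eqref{eq:H} holds. The set $\cD$ contains all $(u,\tau)$ for which $u$ and $u^\nu\rme^{-c_2\tau}$ are small enough, and
\[
(u\partial_u)^i\,\rmD_{v^\rms}^l(w-w_0)=O(u^\nu\rme^{-c_2\tau}).
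\]
If $\nu\ge0$ and $\beta=0$, there are $\rho_1>0$ and $\tau_1\geq0$, with $\tau_1=0$ for $\nu\ge1$, such that the following holds. Every solution that stays in $\{0<u\le\rho_1,\ |v|\le\rho_1\}$ from a time $\tau_0\ge\tau_1$ on lies on the graph of $w$ at time $\tau_0$.
\end{corollary}

The setting of \cite[Theorem~3.1]{AK} is the case $n=2$, $B>0$, $\nu\ge\kappa-1$ of this corollary. There a history $\phi=(\phi_1,\phi_2)$ with $\phi_1>0$, prescribed at time $\sigma\geq\sigma_0>0$, enters the delay equation only through $\phi(0)$ and $\tau_\phi=\int_{-\sigma}^0\phi_1(s)^{-\kappa}\,\rmd s$. The solution is a reparametrization of the solution of \eqref{eq:chart} through $\phi(0)$ at time $\tau_\phi$, and $\tau_\phi$ is large when $\phi$ is small. Among small histories of this kind, the stable manifold of \cite{AK} is therefore described by the single equation $\phi_2(0)=w(\phi_1(0),\tau_\phi)$.

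Since both theorems are pathwise, they apply to random forcing. If $k$ is a bounded stationary ergodic process with expectation zero, Birkhoff's theorem gives (A3) with $\beta=0$ almost surely. For Gaussian noise there is an exact threshold.

\begin{corollary}\label{cor:noise}
Assume \textnormal{(A1)--(A3)} and let $H$ be a fractional Brownian motion with Hurst index $\alpha\in(0,1)$. If $\nu-\beta>\alpha\kappa$, the conclusions of Theorems~\ref{thm:main}(i) and~\ref{thm:local} hold almost surely. If $\nu-\beta\le\alpha\kappa$ and $g(0,0)\ne0$, then $W^\rms$ is almost surely empty. In particular, for Stratonovich white noise and $\beta=0$ the threshold is $\nu>\kappa/2$.
\end{corollary}

\emph{Examples:} In \eqref{eq:ex} we have $\kappa=1$ and $B=3$. Let $G$ be homogeneous of degree $d$ with $G(1,1)\neq0$. By Theorem~\ref{thm:main}, a solution with $\tau\,(x,y)\to(1,1)$ exists if and only if
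\[
\int_\tau^\infty h=o(1/\tau)\ \ (d=0),\qquad
\sup_{T\le\tau\le2T}\Big|\int_T^\tau h\Big|\to0\ \ (d=1),\qquad
\int_0^\tau h=o(\tau^{d-1})\ \ (d\ge2).
\]
Such solutions then form a curve at each time. White noise preserves this curve for $d\geq2$ and destroys it for $d\leq1$.

A linear forcing can also have negative order. For $x''=x^2+h(\tau)x$, the chart $(x,x')=(6u^2,-12u^3(1+v))$ gives
\[
u'/u=-u(1+v),\qquad v'=3uv(2+v)-\tfrac12u^{-1}h(\tau).
\]
Hence a solution with $\tau^2x\to6$ and $\tau^3x'\to-12$ exists if and only if $\int_\tau^\infty h$ converges and is $o(1/\tau)$.

\section{Preliminaries}\label{sec:prelim}

From now on $C$ denotes constants that do not depend on $H$ or on the reference orbit, unless stated otherwise. Let $C_\beta$ be the Banach space of continuous functions on $[0,\infty)$ with $\|p\|_\beta=\sup_t\rme^{\beta t}|p(t)|<\infty$. Let $C^0_\beta$ be the closed subspace on which $\rme^{\beta t}p(t)\to0$.

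Integrals against a continuous function $Z$ are defined by integration by parts. For a positive monotone $C^1$ function $a$ on a compact interval $J$, this gives
\begin{equation}\label{eq:parts}
\Big|\int_Ja\,\rmd Z\Big|\le2\,\max_Ja\,\cdot\osc(Z,J).
\end{equation}
In the first two lemmas, $\nu\in\mathbb Z$ and $\beta\in[0,1)$ are arbitrary, $\mu=(\nu-\beta)/\kappa$, and $Z$ is continuous with $\osc(Z,[T,2T])=o(T^\mu)$. We will apply them to $H$, $Z_0$ and $Z_1$, with the indices that occur in the definition of $m$. Let $m_j(u,\tau)$ be the $j$-th term of the supremum in \eqref{eq:size}.

\begin{lemma}\label{lem:size}
Let $c\ge1$.
\begin{enumerate}[(a)]
\item We have $m_j\to0$ as $j\to\infty$, locally uniformly on $(0,\infty)\times[0,\infty)$. Hence $[Z]_{\nu,\beta}$ is finite and continuous.
\item We have $[Z]_{\nu,\beta}(u,\tau)\to0$ as $u\to0$, uniformly for $c^{-1}\le\tau u^\kappa\le c$.
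\item If $\mu>0$, this convergence is uniform for $\tau u^\kappa\le c$. It is uniform for all $\tau\geq0$ if in addition $\sup_\tau\osc(Z,[\tau,\tau+L])=o(L^\mu)$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(u,\tau)$ in a compact set and $j\ge1$, both endpoints of $I_j$ are comparable to $2^j$. So $I_j$ is covered by a bounded number of intervals $[T,2T]$ with $T$ comparable to $2^j$, and $\osc(Z,I_j)=o(2^{j\mu})$. Each $m_j$ is continuous, and (a) follows.

For (b) and (c) it suffices to show that $\osc(Z,I_j)=o\big((2^ju^{-\kappa})^\mu\big)$ as $u\to0$, uniformly in $j$, because then $\sup_jm_j=o(u^\beta)$. In case (b), both endpoints of $I_j$ are comparable to $2^ju^{-\kappa}$. In case (c), dyadic summation gives $\osc(Z,[0,T])=o(T^\mu)$, and $I_j\subset[0,(c+2)2^ju^{-\kappa}]$. For the last assertion, note that $I_j$ has length $2^ju^{-\kappa}$.
\end{proof}

The next lemma converts \eqref{eq:size} into a pointwise bound in the time $t$.

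\begin{lemma}\label{lem:filter}
Fix a reference orbit \eqref{eq:ref}. The solution of $\rmd\eta=-\eta\,\rmd t+\eps^\nu\,\rmd Z$ with $\eta=0$ at $t=0$, namely
\[
\eta=\eps(\tau)\int_{\tau_0}^\tau\eps^{\nu-1}\,\rmd Z,
\]
belongs to $C^0_\beta$ and satisfies $\|\eta\|_\beta\le C\,[Z]_{\nu,\beta}(\eps_0,\tau_0)$.
\end{lemma}

\begin{proof}
Take $I_j$ and $m_j$ at the point $(\eps_0,\tau_0)$. On $I_j$ we have $2^j\le(\eps_0/\eps)^\kappa\le\kappa2^{j+1}$. For $\tau\in I_j$ we apply \eqref{eq:parts} on $I_0,\dots,I_{j-1}$ and on the part of $I_j$ up to $\tau$. This gives
\[
\rme^{\beta t}|\eta|\le C\,2^{-j(1-\beta)/\kappa}\sum_{i=0}^j\eps_0^\nu\,2^{-i(\nu-1)/\kappa}\osc(Z,I_i)
=C\sum_{i=0}^j2^{-(j-i)(1-\beta)/\kappa}\,m_i .
\]
Both claims follow, since $\beta<1$ and $m_i\to0$.
\end{proof}

We also need to compare different reference orbits.

\begin{lemma}\label{lem:ref}
Let $\eps$ be a reference orbit and $0<\sigma\le1$. Suppose that a curve $(u,v)$ satisfies $|(\log(u/\eps),v)|\le\sigma\,(\eps/\eps(\tau_1))^\beta$ for $\tau\ge\tau_1$. Let $\tilde\eps$ be the reference orbit with $\tilde\eps(\tau_1)=u(\tau_1)$. Then
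\[
|(\log(u/\tilde\eps),v)|\le C\sigma\,(\tilde\eps/u(\tau_1))^\beta\qquad\text{for }\tau\ge\tau_1.
\]
\end{lemma}

\begin{proof}
Put $\Delta=\log(\eps(\tau_1)/u(\tau_1))$, so that $|\Delta|\le\sigma$. The difference $\tilde\eps^{-\kappa}-\eps^{-\kappa}$ is constant, and therefore
\[
(\eps/\tilde\eps)^\kappa=1+(\rme^{\kappa\Delta}-1)\,(\eps/\eps(\tau_1))^\kappa .
\]
Hence $|\log(\eps/\tilde\eps)|\le C\sigma(\eps/\eps(\tau_1))^\kappa$. In particular, $\eps/\eps(\tau_1)$ and $\tilde\eps/u(\tau_1)$ are comparable. The claim follows because $\kappa>\beta$.
\end{proof}

Finally we solve the linear problem. For $p=(q,v)\in\R\times\R^{n-1}$ let $\pi p=(q,v^\rms)$, and put
\[
b=\rmD_vf_1(0,0),\qquad A=\begin{pmatrix}-\kappa&b\\0&B\end{pmatrix}.
\]

\begin{lemma}\label{lem:linear}
For $\xi\in\R\times E^\rms$ and $\gamma\in C_\beta$, the problem $\dot p=Ap+\gamma$, $\pi p(0)=\xi$ has exactly one solution in $C_\beta$. It has the form $p=\cL\xi+\cG\gamma$, with bounded linear operators $\cL\colon\R\times E^\rms\to C^0_\beta$ and $\cG\colon C_\beta\to C_\beta$, and $\cG$ maps $C^0_\beta$ into itself.
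\end{lemma}

\begin{proof}
With $\xi=(q_0,v_0^\rms)$ and $\gamma=(\gamma_1,\gamma_2)$, the solution is
\begin{align*}
v(t)&=\rme^{Bt}v_0^\rms+\int_0^t\rme^{B(t-s)}\Pi^\rms\gamma_2(s)\,\rmd s-\int_t^\infty\rme^{B(t-s)}\Pi^\rmu\gamma_2(s)\,\rmd s,\\
q(t)&=\rme^{-\kappa t}q_0+\int_0^t\rme^{-\kappa(t-s)}\big(bv(s)+\gamma_1(s)\big)\,\rmd s .
\end{align*}
By (A2) and $\kappa>\beta$, each kernel multiplied by $\rme^{\beta(t-s)}$ decays exponentially in $|t-s|$. This gives the mapping properties. Uniqueness holds because $\rme^{Bt}v_0$ is not in $C_\beta$ for $0\neq v_0\in E^\rmu$.
\end{proof}

\section{Proof}\label{sec:proof}

Fix a reference orbit \eqref{eq:ref}, and put $q=\log(u/\eps)$ and $z=(q,v)$. In the time $t$, equation \eqref{eq:chart} becomes
\begin{equation}\label{eq:z}
\rmd z=\big(P(z,\eps)+S(z,\eps,\tau)\big)\,\rmd t+Q(z,\eps)\,\eps^\nu\,\rmd H,
\end{equation}
where
\[
P=(1,0)+\rme^{\kappa q}f(\eps\rme^q,v),\qquad S=\rme^{\kappa q}k(\eps\rme^q,v,\tau),\qquad Q=\rme^{\nu q}g(\eps\rme^q,v).
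\]
These functions are smooth in $(z,\eps)$ near $(0,0)$, whatever the sign of $\nu$. By (A1) we have $P(0,0)=0$ and $\rmD_zP(0,0)=A$. Every reference orbit satisfies $(\kappa\tau)^{1/\kappa}\eps=1+O(1/\tau)$, and $\beta<\kappa$. Hence \eqref{eq:asym} is equivalent to $z=o(\rme^{-\beta t})$, for any choice of the reference orbit.

We first remove the forcing from \eqref{eq:z}. Put
\[
S_0(\tau)=S(0,0,\tau)=k(0,0,\tau),\qquad S_1(\tau)=\rmD_zS(0,0,\tau)=\big(\kappa\, k(0,0,\tau),\ \rmD_vk(0,0,\tau)\big).
\]
Define $\eta$, $U_0$ and $U_1$ as the solutions of
\[
\rmd\eta=-\eta\,\rmd t+\eps^\nu\,\rmd H,\qquad\dot U_0=-U_0+S_0,\qquad\dot U_1=-U_1+S_1
\]
that vanish at $t=0$, and write $\theta=(\eps,\eta,U_0,U_1)$. Recall that $\rmd t=\eps^\kappa\rmd\tau$, and note that $[Z_0]_{\kappa,0}\le[Z_0]_{\kappa,\beta}$. Under (A3) and \eqref{eq:H}, Lemma~\ref{lem:filter} therefore gives
\begin{equation}\label{eq:theta}
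\eps,\eta,U_0\in C^0_\beta,\qquad
\|(\eps,\eta,U_0)\|_\beta+\|U_1\|_0\le C\,m(\eps_0,\tau_0),\qquad
\|\eta\|_\beta\le C\,[H]_{\nu,\beta}(\eps_0,\tau_0).
\end{equation}

\begin{proposition}\label{prop:normal}
Let $\varphi(y,\eps,s)$ be the time-$s$ flow of $Q(\cdot,\eps)$. As long as $\theta$ and $z$, or $\theta$ and $p$, stay in a sufficiently small fixed neighbourhood of zero, the invertible substitution
\begin{equation}\label{eq:subst}
z=\varphi\big(U_0+(I+U_1)p,\ \eps,\ \eta\big)
\end{equation}
transforms \eqref{eq:z} into
\begin{equation}\label{eq:p}
\dot p=Ap+R\big(p,\theta(t),\tau(t)\big).
\end{equation}
The function $R$ is independent of $H$ and of the reference orbit. Its derivatives of all orders in $(p,\theta)$ are continuous and bounded uniformly in $\tau$, and
\begin{align}
&|R(0,\theta,\tau)|\le C\big(|\eps|+|\eta|+|U_0|\big),\qquad\|\rmD_pR(p,\theta,\tau)\|\le C\big(|p|+|\theta|\big),\label{eq:R}\\
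&|z-p|\le C\big(|\eta|+|U_0|+|U_1|\min\{|z|,|p|\}\big).\label{eq:zp}
\end{align}
\end{proposition}

\begin{proof}
The inverse of \eqref{eq:subst} is $p=(I+U_1)^{-1}(\varphi(z,\eps,-\eta)-U_0)$. These two formulas give \eqref{eq:zp}.

Suppose first that $H$ is $C^1$, and write $z=\varphi(y,\eps,\eta)$. Since $\dot\eps=-\eps$ and $\partial_s\varphi=Q(\varphi,\eps)$, we have
\[
\rmd z=\rmD_y\varphi\,\rmd y-\eps\,\partial_\eps\varphi\,\rmd t+Q(\varphi,\eps)\big(-\eta\,\rmd t+\eps^\nu\,\rmd H\big).
\]
On comparing with \eqref{eq:z}, the terms containing $\rmd H$ cancel. What remains is
\[
\dot y=N(y,\eps,\eta,\tau):=(\rmD_y\varphi)^{-1}\big(P(\varphi,\eps)+S(\varphi,\eps,\tau)+\eps\,\partial_\eps\varphi+\eta\,Q(\varphi,\eps)\big).
\]
As $\varphi(y,\eps,0)=y$, we have $N(y,\eps,0,\tau)=P(y,\eps)+S(y,\eps,\tau)$. Substituting $y=U_0+(I+U_1)p$ now yields \eqref{eq:p}, with
\[
Ap+R=(I+U_1)^{-1}\Big(N\big(U_0+(I+U_1)p,\eps,\eta,\tau\big)-S_0-S_1p+U_0+U_1p\Big).
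\]
The bounds on the derivatives of $R$ follow from those on $k$. If $p$, $\eps$, $\eta$ and $U_0$ vanish, the right-hand side is zero for all $U_1$ and $\tau$. At $p=0$, $\theta=0$, its derivative in $p$ is $A+S_1-S_1=A$. The mean value theorem gives \eqref{eq:R}.

If $H$ is only continuous, approximate it uniformly on a compact interval by $C^1$ functions. The corresponding functions $\eta$ converge uniformly by \eqref{eq:parts}. So do the solutions of \eqref{eq:main} and of \eqref{eq:p} with fixed initial values. The correspondence between the two equations thus passes to the limit in both directions.
\end{proof}

We can now apply the Lyapunov--Perron method.

\begin{proposition}\label{prop:LP}
Assume \textnormal{(A1)--(A3)} and \eqref{eq:H}. There are $\rho,\delta_1>0$, independent of $H$, with the following property. If $m=m(\eps_0,\tau_0)<\delta_1$, $\xi\in\R\times E^\rms$ and $|\xi|<\delta_1$, then \eqref{eq:z} has exactly one solution with $\pi z(0)=\xi$ and $\|z\|_\beta\le\rho$. This solution satisfies
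\[
z\in C^0_\beta,\qquad\|z\|_\beta\le C(|\xi|+m).
\]
The map $\Lambda_{\eps_0,\tau_0}\colon\xi\mapsto v^\rmu(0)$ is smooth. For every $l$, it differs from the corresponding map for $H=0$ by at most $C_l\,[H]_{\nu,\beta}(\eps_0,\tau_0)$ in the $C^l$ norm.
\end{proposition}

\begin{proof}
At $t=0$ we have $z=p$. By Lemma~\ref{lem:linear}, the small solutions $p\in C_\beta$ of \eqref{eq:p} with $\pi p(0)=\xi$ are exactly the fixed points of
\[
\cF(p)=\cL\xi+\cG\big[R(p(\cdot),\theta(\cdot),\tau(\cdot))\big].
\]
Using \eqref{eq:R}, choose $\rho$ so small that Proposition~\ref{prop:normal} applies, and $\|\cG\|\,\|\rmD_pR\|\le\frac12$, for $|p|\le2\rho$ and $|\theta|\le\rho$. By \eqref{eq:theta} and \eqref{eq:R}, for small $\delta_1$ we have $|\theta(t)|\le\rho$ for all $t$, and
\[
\|\cF(0)\|_\beta\le C(|\xi|+m)\le\rho/2 .
\]
So $\cF$ maps the ball $\{\|p\|_\beta\le2\rho\}$ into itself and is a contraction with constant $\frac12$. Its fixed point satisfies $\|p\|_\beta\le C(|\xi|+m)$. Since
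\[
|R|\le C(\eps+|\eta|+|U_0|+|p|),
\]
the map $\cF$ preserves $C^0_\beta$, and the fixed point lies in this subspace.

By \eqref{eq:zp}, the corresponding solution $z$ lies in $C^0_\beta$ and satisfies $\|z\|_\beta\le C(|\xi|+m)$. This is at most $\rho$ after decreasing $\delta_1$. Conversely, if $\|z\|_\beta\le\rho$, then \eqref{eq:zp} gives $\|p\|_\beta\le\rho+Cm\le2\rho$ for small $\delta_1$. This proves uniqueness.

For the last two claims, regard $\eta$ as a free parameter in the ball of radius $C\delta_1$ in $C_\beta$, and keep $\eps,U_0,U_1$ fixed. The estimates for $\cF$ remain valid on this ball. Because $\beta\ge0$, the norm $\|\cdot\|_\beta$ is submultiplicative. Taylor's formula and the uniform bounds on the derivatives of $R$ then show that $\cF$ is smooth in $(p,\xi,\eta)$, and that each derivative is bounded independently of $(\eps_0,\tau_0)$.

We have $\|(I-\rmD_p\cF)^{-1}\|\le2$, so the fixed point is smooth in $(\xi,\eta)$ by the implicit function theorem. Repeated differentiation of $p=\cF(p)$ bounds each of its derivatives uniformly. The case $H=0$ corresponds to $\eta=0$. The mean value theorem along the segment from $0$ to $\eta$, together with the last estimate in \eqref{eq:theta}, finishes the proof.
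\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $\rho$ from Proposition~\ref{prop:LP}. Choose $\delta<\delta_1/2$ so small that, whenever $m<\delta$ and $|\xi|<2\delta$, the bound $\sigma=C(|\xi|+m)$ from that proposition is at most $1$ and is at most $\rho$ after multiplication by the constant of Lemma~\ref{lem:ref}.

For $\eps_0=u_0$ we have $q(0)=0$, and \eqref{eq:tube} says that $\|z\|_\beta\le\rho$. Proposition~\ref{prop:LP} therefore gives existence, uniqueness and (i), with
\[
w(u_0,v^\rms,\tau_0)=\Lambda_{u_0,\tau_0}(0,v^\rms).
\]
Assertion (ii) follows from Lemma~\ref{lem:size}, since the exponents $\mu$ belonging to $Z_0$ and $Z_1$ are positive.

(iii) Fix $(u_0,\tau_0)\in\cD$, and let $|q_0|<\delta$ be so small that $(u_0\rme^{q_0},\tau_0)\in\cD$. Consider the solution given by Proposition~\ref{prop:LP} for $\eps_0=u_0$ and $\xi=(q_0,v^\rms)$. By Lemma~\ref{lem:ref} and the choice of $\delta$, it satisfies \eqref{eq:tube} for the reference orbit that starts at $u_0\rme^{q_0}$. Uniqueness gives
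\begin{equation}\label{eq:glue}
w(u_0\rme^{q_0},v^\rms,\tau_0)=\Lambda_{u_0,\tau_0}(q_0,v^\rms).
\end{equation}
So $w$ is smooth in $(u,v^\rms)$.

For continuity, let $(u_i,v_i^\rms,\tau_i)$ converge to a point of the domain of $w$. The values of $w$ along this sequence are bounded. Inequality \eqref{eq:tube} is a closed condition, and solutions depend continuously on their initial data. Hence every accumulation point of these values defines a solution that satisfies \eqref{eq:tube}. By uniqueness, it is the value of $w$ at the limit.

(iv) Let a solution lie on the graph at time $\tau_0$, and let $\tau_1>\tau_0$. By (i), it satisfies the hypothesis of Lemma~\ref{lem:ref} on $[\tau_1,\infty)$ with $\sigma$ as above. It therefore satisfies \eqref{eq:tube} with initial time $\tau_1$. By uniqueness it lies on the graph at time $\tau_1$, provided that $(u(\tau_1),\tau_1)\in\cD$ and $|v^\rms(\tau_1)|<\delta$.

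Now take any solution in $W^\rms$. By \eqref{eq:asym}, it satisfies the hypothesis of Lemma~\ref{lem:ref} for $\eps=(\kappa\tau)^{-1/\kappa}$, with a constant $\sigma$ that tends to zero as $\tau_1\to\infty$. For large $\tau_1$ we also have $|v^\rms(\tau_1)|<\delta$, and $(u(\tau_1),\tau_1)\in\cD$ by (ii). So the solution lies on the graph at time $\tau_1$.

(v) The function $w_0$ is defined wherever $w$ is, and \eqref{eq:glue} holds for it as well. The derivative $\partial_{q_0}$ in \eqref{eq:glue} corresponds to $u\partial_u$, so the estimate follows from Proposition~\ref{prop:LP}.

Let $K=0$ and $H=0$. The time of the desingularized field $(uf_1,f_2)$ is $s=\int u^\kappa\,\rmd\tau=\int\rme^{\kappa q}\,\rmd t$. It tends to infinity with $t$, and $s-t$ is bounded by $C\delta$ if $\beta>0$. Hence the solutions on the graph of $w_0$ satisfy $|(u,v)|\le C\delta\rme^{-\beta s}$ for $s\geq0$. By the classical (strong) stable manifold theorem \cite{HPS}, all solutions with a sufficiently small bound of this form lie on a smooth manifold tangent to the spectral subspace for real parts below $-\beta$. The complementary subspace is $\{0\}\times E^\rmu$, so this manifold is locally a graph over $(u,v^\rms)$. For small $\delta$ the two graphs therefore agree.
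\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For an integer $T\ge\tau$, the graph of $w(\cdot,\cdot,T)$ is mapped by $\Phi$ to an embedded submanifold of $\R^n$ of dimension $1+\dim E^\rms$. It is non-empty for large $T$ by Theorem~\ref{thm:local}(ii). Let $M_T$ be its image under the evolution map from time $T$ back to time $\tau$. By Theorem~\ref{thm:local}(i) and (iv),
\[
W^\rms(\tau)=\bigcup_TM_T .
\]
Let $T<T'$. By Theorem~\ref{thm:local}(iv), a point of $M_T$ lies in $M_{T'}$ exactly when its solution satisfies $(u(T'),T')\in\cD$ and $|v^\rms(T')|<\delta$. These are open conditions, so $M_T\cap M_{T'}$ is open in $M_T$. Both submanifolds are embedded and have the same dimension, so the intersection is also open in $M_{T'}$, and the two smooth structures agree on it. The countably many sets $M_T$ thus make $W^\rms(\tau)$ a smooth manifold whose inclusion into $\R^n$ is an injective immersion.

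(ii) Suppose that $g(0,0)\ne0$ and that $W^\rms$ contains a solution. We show that \eqref{eq:H} holds. Use the reference orbit $\eps=(\kappa\tau)^{-1/\kappa}$, so that $z=o(\tau^{-\beta/\kappa})$. Since $Q(0,0)=g(0,0)\neq0$, the flow box theorem for the field $(Q,0)$ in $(z,\eps)$-space gives a smooth function $\chi(z,\eps)$ near $(0,0)$ with
\[
\rmD_z\chi\;Q=1,\qquad\chi(0,0)=0 .
\]
Let $T$ be large and $T\le\tau_1\le\tau_2\le2T$, and let $t_1,t_2$ be the corresponding values of $t$. The chain rule and \eqref{eq:z} give
\begin{equation}\label{eq:nec}
\int_{\tau_1}^{\tau_2}\eps^\nu\,\rmd H=\chi(z,\eps)\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\big(\rmD_z\chi\,(P+S)-\eps\,\partial_\eps\chi\big)\,\rmd t .
\end{equation}
If $H$ is only continuous, \eqref{eq:nec} follows by uniform approximation.

The boundary term is $O(|z|+\eps)=o(T^{-\beta/\kappa})$. The integrand equals
\[
\rmD_z\chi(0,0)\,k(0,0,\tau)+O(|z|+\eps),
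\]
and $t_2-t_1\le\log2$. Moreover, by \eqref{eq:parts} and (A3),
\[
\int_{t_1}^{t_2}k(0,0,\tau(t))\,\rmd t=\int_{\tau_1}^{\tau_2}\eps^\kappa\,\rmd Z_0=o(T^{-\beta/\kappa}).
\]
All these estimates are uniform in $\tau_1$ and $\tau_2$. Hence $Y=\int\eps^\nu\,\rmd H$ satisfies $\osc(Y,[T,2T])=o(T^{-\beta/\kappa})$. Applying \eqref{eq:parts} to $\rmd H=\eps^{-\nu}\,\rmd Y$, we obtain $\osc(H,[T,2T])=o(T^{(\nu-\beta)/\kappa})$. This is \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Here constants may depend on $c_1$ and $c_2$. Condition \eqref{eq:H} is immediate. For $u\le1$ we have $\osc(H,I_j)\le C\rme^{-c_2\tau}\rme^{-c_2(2^j-1)}$, and hence $[H]_{\nu,\beta}\le Cu^\nu\rme^{-c_2\tau}$. This gives the claims about $\cD$ and $w-w_0$.

Now let $\nu\ge0$ and $\beta=0$, and consider a solution that stays in the given set. The function $r=u^{-\kappa}$ satisfies
\[
r'=\kappa\,a_1(\tau)+a_2(\tau)\,r,\qquad a_1=-f_1=1+O(\rho_1),\qquad a_2=-\kappa u^\nu g_1h,
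\]
with $\int_{\tau_0}^\infty|a_2|\le C\rho_1^\nu\rme^{-c_2\tau_0}$. Variation of constants, compared with $\eps^{-\kappa}=r(\tau_0)+\kappa(\tau-\tau_0)$, gives
\[
|\log(u/\eps)|\le C\big(\rho_1+\rho_1^\nu\rme^{-c_2\tau_0}\big).
\]
Take $\rho_1$ small and, if $\nu=0$, take $\tau_1$ large. Then \eqref{eq:tube} holds, $(u(\tau_0),\tau_0)\in\cD$ and $|v^\rms(\tau_0)|<\delta$. So the solution lies on the graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
By self-similarity, $\osc(H,[2^j,2^{j+1}])$ has the law of $2^{j\alpha}\osc(H,[1,2])$, and the latter oscillation has finite expectation. If $\mu>\alpha$, the series $\sum_j2^{-j\mu}\osc(H,[2^j,2^{j+1}])$ has finite expectation. Its terms then tend to zero almost surely, which is \eqref{eq:H}.

If $\mu\le\alpha$, then \eqref{eq:H} forces the standard normal variables $X_j=2^{-j\alpha}(H(2^{j+1})-H(2^j))$ to tend to zero. By Fatou's lemma, this event has probability at most $\liminf_j\mathbb P(|X_j|<s)\le s$ for every $s>0$. So \eqref{eq:H} fails almost surely, and Theorem~\ref{thm:main}(ii) applies.
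\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

At an equilibrium of the blown-up system with a contracting radial direction, a forcing $G(x)h(\tau)$ of exact order $\nu$ preserves the stable manifold precisely when the primitive of $h$ satisfies \eqref{eq:H}. The criterion involves only the orders of $F$ and $G$ and the prescribed rate. It is the same for decaying, recurrent and random forcing, and for one blowup or several.

Three questions remain open here. (1) We allow a general bounded time dependence, but only one unbounded or irregular signal. For several such signals with non-commuting vector fields, we expect iterated integrals to enter the criterion. (2) Assumption (A1) excludes equilibria whose radial eigenvalue is zero, and our charts exclude corners of the exceptional set. Both cases would be needed to treat every characteristic orbit of a planar singularity. (3) When \eqref{eq:H} fails, Theorem~\ref{thm:main} rules out the asymptotics \eqref{eq:asym}, but solutions may still approach the origin in other ways. The critical case of white noise with $\nu=\kappa/2$ is a natural first problem.

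\begin{thebibliography}{99}

\bibitem{APal}
J.A.D. Appleby and S.~Pal.
\newblock Critical perturbation sizes for preserving decay rates in solutions of perturbed nonlinear differential equations.
\newblock arXiv:2507.10151, 2025.

\bibitem{AP}
J.A.D. Appleby and D.D. Patterson.
\newblock On necessary and sufficient conditions for preserving convergence rates to equilibrium in deterministically and stochastically perturbed differential equations with regularly varying nonlinearity.
\newblock arXiv:1409.1024, 2014.

\bibitem{AK}
L.~Arcidiacono and C.~Kuehn.
\newblock Blowing-up nonautonomous vector fields: infinite delay equations and invariant manifolds.
\newblock arXiv:2010.14335, 2020.

\bibitem{BFM1}
I.~Baldom\'a, E.~Fontich, and P.~Mart\'in.
\newblock Invariant manifolds of parabolic fixed points (I). Existence and dependence on parameters.
\newblock arXiv:1603.02533, 2016.

\bibitem{BFM2}
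I.~Baldom\'a, E.~Fontich, and P.~Mart\'in.
\newblock Invariant manifolds of degenerate tori and double parabolic orbits to infinity in the $(n+2)$-body problem.
\newblock arXiv:2401.05742, 2024.

\bibitem{CF}
C.~Cuf\'i-Cabr\'e and E.~Fontich.
\newblock Invariant manifolds of maps and vector fields with nilpotent parabolic tori.
\newblock arXiv:2310.05630, 2023.

\bibitem{Doss}
H.~Doss.
\newblock Liens entre \'equations diff\'erentielles stochastiques et ordinaires.
\newblock {\em Ann. Inst. H. Poincar\'e Sect. B}, 13:99--125, 1977.

\bibitem{Dum}
F.~Dumortier.
\newblock Singularities of vector fields on the plane.
\newblock {\em J. Differential Equations}, 23:53--106, 1977.

\bibitem{ES}
V.M. Evtukhov and A.M. Samoilenko.
\newblock Conditions for the existence of solutions of real nonautonomous systems of quasilinear differential equations vanishing at a singular point.
\newblock {\em Ukra\"in. Mat. Zh.}, 62(1):52--80, 2010.

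\bibitem{Hale}
J.K. Hale.
\newblock {\em Ordinary Differential Equations}.
\newblock Wiley-Interscience, 1969.

\bibitem{HPS}
M.W. Hirsch, C.C. Pugh, and M.~Shub.
\newblock {\em Invariant Manifolds}, volume 583 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1977.

\bibitem{IS}
P.~Imkeller and B.~Schmalfuss.
\newblock The conjugacy of stochastic and random differential equations and the existence of global attractors.
\newblock {\em J. Dynam. Differential Equations}, 13:215--249, 2001.

\bibitem{KF}
V.V. Kozlov and S.D. Furta.
\newblock {\em Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations}.
\newblock Springer, 2013.

\bibitem{McG}
R.~McGehee.
\newblock A stable manifold theorem for degenerate fixed points with applications to celestial mechanics.
\newblock {\em J. Differential Equations}, 14:70--88, 1973.

\bibitem{Sus}
H.J. Sussmann.
\newblock On the gap between deterministic and stochastic ordinary differential equations.
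\newblock {\em Ann. Probab.}, 6:19--41, 1978.

\bibitem{WXJ}
S.~Wieczorek, C.~Xie, and C.K.R.T. Jones.
\newblock Compactification for asymptotically autonomous dynamical systems: theory, applications and invariant manifolds.
\newblock arXiv:2001.08733, 2020.

\end{thebibliography}

\end{document}
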